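# Saturation in random hypergraphs: the second-order term, and weak saturation at polynomial densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diskin, Hoshen, Korándi, Sudakov and Zhukovskii found the leading term of the $K_s^r$-saturation number of $G^r(n,p)$ for constant $p$. It does not depend on $s$. We determine the order of the second term for all $r\ge2$ and $s\ge r+2$, and show that it has smaller order when $s=r+1$. We also extend their exact formula for the weak saturation number to an explicit polynomial range of $p$. For graphs this range is $p\ge C(\log n/n)^{1/s}$, which improves the previous exponent $1/(2s-3)$ for every $s\ge4$.

## 1. Introduction

Fix $2\le r<s$ and put $t=s-r$. We identify an $r$-uniform hypergraph ($r$-graph) with its edge set and write $S+x$ for $S\cup\{x\}$. Logarithms are natural unless a base is shown, and "whp" means with probability tending to $1$ as $n\to\infty$.

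An $r$-graph $H$ *completes* an $r$-set $e$ if there is a $t$-set $T$, disjoint from $e$, such that all $r$-subsets of $e\cup T$ other than $e$ belong to $H$. The saturation number $\operatorname{sat}(G,K_s^r)$ is the least size of a $K_s^r$-free $H\subseteq G$ that completes every edge of $G\setminus H$.

The weak saturation number $\operatorname{wsat}(G,K_s^r)$ is the least size of an $H\subseteq G$ from which $G$ can be obtained by repeatedly adding a completed edge. A smallest such $H$ is automatically $K_s^r$-free. A classical theorem of Alon, Frankl, Kalai and Lovász (see [1, 8]) states that
$$\operatorname{wsat}(K_n^r,K_s^r)=\binom nr-\binom{n-t}{r}.\tag{1}$$

For the binomial random $r$-graph $G^r(n,p)$, put
$$q=p^{r-1},\qquad \alpha=\frac1{1-q},\qquad \lambda=\frac q{1-q},\qquad L=\log_\alpha n,\qquad N=\binom n{r-1},$$
and define the random variable $\xi$ by
$$\operatorname{sat}(G^r(n,p),K_s^r)=N\,(L+\xi).$$

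### Previous results

Diskin, Hoshen, Korándi, Sudakov and Zhukovskii [6] proved that, for constant $p\in(0,1)$, whp $\xi=o(\log n)$ and
$$\operatorname{wsat}(G^r(n,p),K_s^r)=\binom nr-\binom{n-t}{r}.\tag{2}$$
The case $r=2$ is due to Korándi and Sudakov [11]. The lower-bound method of these papers gives $\xi\ge-O(\log\log n)$, while their constructions have excess of order at least $\log n/\log\log n$. To my knowledge, neither the order nor the sign of $\xi$ was known for any $(r,s)$.

For graphs, Bidgoli, Mohammadian, Tayfeh-Rezaie and Zhukovskii [3] proved (2) for $p\ge n^{-1/(2s-3)}(\log n)^{O(1)}$. For triangles, Cohen Antonir, Peled, Shapira, Tyomkyn and Zhukovskii [4] proved (2) for $p\ge(1+\varepsilon)n^{-1/3}$ and showed that the threshold is $n^{-1/3-o(1)}$. For $r\ge3$, it is remarked in [6] that (2) extends to $p\ge n^{-c}$ for an unspecified $c>0$.

### New results

We strengthen both parts of the main theorem of [6].

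**Theorem 1.** Fix $p\in(0,1)$ and $2\le r<s$. There are constants $c,C>0$ such that whp the following hold.

1. If $r=2$ and $s\ge4$, then
$$c\sqrt{\log n}\,\log\log n\le\xi\le C\sqrt{\log n}\,\log\log n.$$
2. If $r\ge3$ and $s\ge r+2$, then
$$c(\log\log n)^2\le\xi\le C(\log\log n)^2.$$
3. If $s=r+1$, then $|\xi|\le C\log\log n$.

All these bounds are new, apart from the lower bound in part 3. They show, for example, that whp
$$\operatorname{sat}(G(n,p),K_4)-\operatorname{sat}(G(n,p),K_3)=\Theta\big(n\sqrt{\log n}\,\log\log n\big).$$

**Theorem 2.** Let $2\le r<s$ and $k=\min\{s+r-2,\ 2s-r-1\}$. There is $C=C(r,s)$ such that (2) holds whp whenever $p=p(n)$ satisfies
$$np^{\binom{k}{r-1}}\ge C\log n.$$

For graphs the condition is $np^s\ge C\log n$. This improves the exponent of [3] for every $s\ge4$. For $s=3$ it gives the optimal exponent found in [4], with an extra logarithmic factor.

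Sections 2–4 prove Theorem 1. In them, $p$ is fixed, $n$ is large, and implied constants depend only on $p,r,s$. Section 5 proves Theorem 2 and is independent of the other sections.

## 2. Counting $K_t$-free sets

In this section $t\ge2$. Besides (1) and Chernoff's inequality, the paper uses two external results, both only for Theorem 1(1).

**Theorem A** (Joret, Micek, Reed and Smid [9]). For $\Delta\ge2$, every graph of maximum degree at most $\Delta$ has a vertex colouring with $O(\Delta/\log\Delta)$ colours in which no inclusion-maximal clique with at least two vertices is monochromatic.

**Theorem B** (Kim [10] for $t=2$; Morris, Sahasrabudhe and Verstraëte [12] for all $t$). There is a constant $C_t$ such that, for every large $m$, some $K_{t+1}$-free graph on $m$ vertices has a $K_t$ in every set of at least $C_t\sqrt{m\log m}$ vertices.

For a graph $F$, define
$$Z(F)=\sum_{I\subseteq V(F):\ F[I]\text{ is }K_t\text{-free}}\lambda^{|I|}.$$
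The next two lemmas adapt the sampling and blow-up arguments that Cooper, Dutta and Mubayi [5] used to count independent sets in triangle-free graphs.

**Lemma 3.** Every $K_{t+1}$-free graph $F$ on $d$ vertices satisfies $\log Z(F)=\Omega(\sqrt d\log d)$ as $d\to\infty$.

*Proof.* Neighbourhoods in $F$ are $K_t$-free. So if some vertex has degree at least $\sqrt d\log d$, then $Z(F)\ge(1+\lambda)^{\sqrt d\log d}$.

Otherwise, let $R$ contain each vertex independently with probability $d^{-1/4}$. By Chernoff's inequality, with probability at least $1/2$ we have $|R|\ge d^{3/4}/2$ and $F[R]$ has maximum degree at most $2d^{1/4}\log d$. Every $K_t$ in $F[R]$ is a maximal clique. Theorem A therefore splits such an $R$ into $O(d^{1/4})$ sets that are $K_t$-free. Hence $R$ contains a $K_t$-free set of size $j=\lceil c_0\sqrt d\rceil$, for a constant $c_0>0$.

If $F$ has $z$ sets of size $j$ that are $K_t$-free, the union bound gives $zd^{-j/4}\ge1/2$. Thus $Z(F)\ge\frac12(\lambda d^{1/4})^j$. ∎

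**Lemma 4.** For every large $a$ there is a $K_{t+1}$-free graph $J$ on $[a]$ with chromatic number $O(\sqrt a)$, maximum degree $O(\sqrt a\log a)$, and $\log Z(J)=O(\sqrt a\log a)$.

*Proof.* Let $J_0$ be the graph from Theorem B on $m=\lceil a/\log a\rceil$ vertices, and put $j=\lceil C_t\sqrt{m\log m}\rceil=O(\sqrt a)$. Neighbourhoods in $J_0$ are $K_t$-free, so its maximum degree is less than $j$ and it is $j$-colourable.

Let $J$ be a blow-up of $J_0$ on $[a]$, with independent parts of size at most $\lceil\log a\rceil$. It is $K_{t+1}$-free and has the stated chromatic number and maximum degree. A $K_t$-free set in $J$ meets fewer than $j$ parts, so
$$Z(J)\le\binom mj(1+\lambda)^{j\lceil\log a\rceil}=e^{O(\sqrt a\log a)}.\qquad∎$$

## 3. The lower bounds in Theorem 1

Let $G=G^r(n,p)$. In parts 1 and 2, put $g=\sqrt{\log n}\log\log n$ and $g=(\log\log n)^2$ respectively, and let $d=\lfloor L+cg\rfloor$ for a small constant $c>0$. In part 3, let $d=\lfloor L-9\log_\alpha\log n\rfloor$.

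A *configuration* consists of an $(r-1)$-set $S$ and a $d$-set $W$ disjoint from $S$. In part 1 it also includes a $K_{t+1}$-free graph $F$ on $W$. For $u\notin S\cup W$, put
$$I_u=\{w\in W:\ S'+u+w\in G\text{ for every }(r-2)\text{-set }S'\subseteq S\}.$$
Say that $u$ *escapes* if $S+u\in G$ and:

- in part 1, $F[I_u]$ is $K_t$-free;
- in part 2, $S_0+u+w+w'\notin G$ for all distinct $w,w'\in I_u$, where $S_0$ consists of the $r-3$ smallest elements of $S$;
- in part 3, $I_u=\varnothing$.

**Lemma 5.** If $c$ is small enough, then whp every configuration has at least $\log^7n$ escaping vertices.

*Proof.* Fix a configuration. Whether $u$ escapes depends only on the $r$-subsets of $S\cup W+u$ that contain $u$. So different vertices escape independently, with a common probability $\pi$. For $I\subseteq W$ we have $\Pr(I_u=I)=\alpha^{-d}\lambda^{|I|}$.

In part 1, Lemma 3 gives $\pi=p\alpha^{-d}Z(F)\ge p\alpha^{-d}e^{c_1g}$.

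In part 2, take $j=\lfloor\varepsilon\log d\rfloor$, with the constant $\varepsilon>0$ so small that $(1-p)^{j/2}\ge d^{-1/4}$. Then
$$\pi\ge p\alpha^{-d}\binom dj\lambda^j(1-p)^{\binom j2}\ge p\alpha^{-d}\Big(\frac{\lambda d^{3/4}}{j}\Big)^j\ge p\alpha^{-d}e^{c_1g}.$$

In both cases $c_1>0$ is a constant independent of $c$. Choosing $c=c_1/(2\log\alpha)$ gives $n\pi\ge pe^{c_1g/2}\ge\log^8n$. In part 3, $n\pi=np\alpha^{-d}\ge\log^8n$ as well.

By Chernoff's inequality, the configuration has fewer than $\log^7n$ escaping vertices with probability $e^{-\Omega(\log^8n)}$. There are at most $n^{r-1+d}2^{d^2}=e^{O(\log^2n)}$ configurations, so a union bound finishes the proof. ∎

Assume the conclusion of Lemma 5, and let $H$ be $K_s^r$-saturated in $G$. We may assume $|H|\le2LN$. For an $(r-1)$-set $S$, write $H(S)=\{w:S+w\in H\}$. Following the method of [6, 11], call $S$ *light* if $|H(S)|\le\log^3n$. Since $\sum_S|H(S)|=r|H|$, all but $O(N/\log^2n)$ of the $(r-1)$-sets are light.

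For light $S$, let $W_S$ be the set of $w\in H(S)$ such that $S$ is the only light $(r-1)$-subset of $S+w$. Then
$$|H|\ge\sum_{S\text{ light}}|W_S|.\tag{3}$$

We claim that $|W_S|>d$ for every light $S$. Suppose not, and enlarge $W_S$ to a $d$-set $W$ disjoint from $S$. In part 1, let $F$ be $H[W_S]$ together with the isolated vertices $W\setminus W_S$. This graph is $K_{t+1}$-free, since a $K_{t+1}$ in it would form a $K_s$ in $H$ with the vertex of $S$.

Call $u$ *exceptional* if $u\in H(S)$, or if $u\in H(S_1)$ for some light $S_1\subseteq S+w$ with $w\in H(S)$. There are $O(\log^6n)$ exceptional vertices, so some escaping vertex $u$ is not exceptional.

Then $S+u\in G\setminus H$, so $H$ completes $S+u$ using some $t$-set $T$. Every $w\in T$ lies in $H(S)$. If $w\notin W_S$, there is a light $S_1\subseteq S+w$ containing $w$. But then $S_1+u\in H$, which makes $u$ exceptional. Hence $T\subseteq W_S$, and so $T\subseteq I_u$.

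In part 1, $T$ is a $K_t$ in $F[I_u]$. In part 2, any two vertices $w,w'\in T$ satisfy $S_0+u+w+w'\in G$. In part 3, $I_u\neq\varnothing$. In each case $u$ does not escape, a contradiction.

Now (3) gives $|H|\ge N(1-O(\log^{-2}n))\,d\ge N(d-1)$. This proves all three lower bounds.

## 4. The upper bounds in Theorem 1

As in [6, 11], almost all edges of our construction meet a small set $A$ in exactly one vertex. We order $A$ and let each $(r-1)$-set use only its first $d$ neighbours in $A$. This avoids any loss from fluctuations of degrees.

The unused edges to $A$ must then be completed. We do this with auxiliary "blockers", which refine the auxiliary set $A_3$ of [11]. Unused edges to these blockers are in turn completed by a much smaller second level of blockers.

### 4.1 A general construction

Let $a=\lceil K\log n\rceil$, where the constant $K$ is so large that
$$\Pr(\operatorname{Bin}(a,p)<3L)\le1/n.\tag{4}$$
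Put $A=[a]$. A *template* is a family $\mathcal T$ of $t$-subsets of $A$, together with a partition $A=A_1\cup\dots\cup A_h$ with $h\le a$, such that:

- **(T1)** Every $(t+1)$-subset of $A$ has a subset of size between $2$ and $r$ that lies in no member of $\mathcal T$.
- **(T2)** If $r=2$, no member of $\mathcal T$ has two vertices in the same class $A_b$.

Let $E_0$ be a fixed family of $r$-subsets of $A$, and let $G$ be $G^r(n,p)$ conditioned on $E_0\subseteq G$. For an $r$-set $e$ disjoint from $A$, call a set $T$ *$e$-good* if $T\in\mathcal T$ and every $r$-subset of $e\cup T$ with at least two vertices in $T$ belongs to $G$. Define
$$\Phi=\sum_{I\subseteq A}\lambda^{|I|}\Pr(I\text{ contains no }e\text{-good set}).$$
This does not depend on $e$, and $\Phi\ge1$.

**Proposition 6.** If $\Phi\le n$, then whp
$$\operatorname{sat}(G,K_s^r)\le N\big(L+\log_\alpha\Phi+O(h\log\log n)\big).$$

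*Proof.* Put $d=\lceil\log_\alpha(n\Phi)\rceil\le3L$ and $\gamma=p^{\binom sr}$. Let $M=\lceil K'\log\log n\rceil$, where the constant $K'$ is so large that
$$a^2e^{-M/4}<1\qquad\text{and}\qquad(1-\gamma)^M\le\log^{-3}n.$$
Choose sets $\Lambda_1,\dots,\Lambda_a\subseteq[8M]$ with $|\Lambda_i\setminus\Lambda_{i'}|\ge M$ whenever $i\ne i'$. They exist because, for independent uniformly random subsets, each ordered pair fails with probability at most $e^{-M/4}$.

**Step 1: blockers.** Fix the following pairwise disjoint $t$-subsets of $[n]\setminus A$, called *blockers*. Each has a set of *targets*.

- For $i\in[a]$, $b\in[h]$ and $m\in[M]$, there is a level-1 blocker $P(i,b,m)$. Its *label* is $i$, and its vertices are numbered $1,\dots,t$. Its targets are the $x\in A_b$ with $x>i$.
- For $j\in[t]$ and $m\in[8M]$, there is a level-2 blocker $Q(j,m)$. Its targets are the $j$-th vertices of those level-1 blockers whose label $i$ satisfies $m\notin\Lambda_i$.

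Vertices of $A$ have level $0$, and vertices of a blocker have the level of that blocker. Thus the targets of a blocker lie one level below it.

Let $D$ be the union of $A$ and all blockers, and put $B=[n]\setminus D$. Then $|D|\le\log^3n$. For $i\in[a]$, define
$$D_i=[i]\ \cup\bigcup_{b\in[h],\,m\in[M]}P(i,b,m)\ \cup\bigcup_{j\in[t],\,m\in\Lambda_i}Q(j,m).$$
These sets have two properties.

- **(B1)** $D_i$ contains no blocker together with one of its targets.
- **(B2)** Every vertex of level $0$ or $1$ outside $D_i$ is a target of at least $M$ blockers contained in $D_i$.

Property (B1) is immediate from the definitions. For (B2), a vertex $x\in A_b$ with $x>i$ is a target of $P(i,b,m)$ for every $m$. The $j$-th vertex of a blocker with label $i'\ne i$ is a target of $Q(j,m)$ for every $m\in\Lambda_i\setminus\Lambda_{i'}$.

Let $\mathcal K$ consist of all subsets of members of $\mathcal T$, and all subsets of the sets $T+x$ with $T$ a blocker and $x$ a target of $T$.

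*Claim.* Suppose that $X\subseteq D$, $|X|\ge t+1$, and all subsets of $X$ of size between $2$ and $r$ lie in $\mathcal K$. Then $X=T+x$ for a blocker $T$ and a target $x$ of $T$.

To prove this, note that a set $T+x$ has at most one vertex in $A$. Hence (T1) gives $X\not\subseteq A$. Let $z\in X$ have the highest level, and let $T$ be its blocker.

Suppose that $Y\in\mathcal K$ satisfies $z\in Y\subseteq X$ and $|Y|\ge2$. Then $Y\subseteq T'+y$ for some blocker $T'$ with target $y$. If $T'\ne T$, then $z=y$ and the other vertices of $Y$ have higher level than $z$, which is impossible. So $T'=T$.

Applying this to pairs shows that every vertex of $X\setminus T$ is a target of $T$. Suppose there are two such vertices $x,x'$.

- If $r\ge3$, taking $Y=\{z,x,x'\}$ gives a contradiction.
- If $r=2$, then $\{x,x'\}\in\mathcal K$. Since $x,x'$ have the same level, they lie in a common member of $\mathcal T$ or a common blocker. But two targets of $T$ either lie in one class $A_b$, where (T2) forbids this, or lie in different blockers.

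Thus $|X\setminus T|\le1$, and the claim follows.

**Step 2: a $K_s^r$-free subgraph.** For an $(r-1)$-set $S\subseteq B$, call $x\in A$ a *neighbour* of $S$ if $S+x\in G$. Let $\tau(S)$ be the $d$-th smallest neighbour of $S$, or $\tau(S)=a$ if there are fewer than $d$.

Let $H$ consist of the edges $f\in G$ of the following two kinds:

- $|f\cap D|\ge2$ and $f\cap D\in\mathcal K$;
- $f=S+x$ with $S\subseteq B$ and $x\in D_{\tau(S)}$.

Suppose that an $s$-set $Y$ spans a clique in $H$. No edge of $H$ lies inside $B$, so $X=Y\cap D$ has at least $t+1$ vertices. Every subset of $X$ of size between $2$ and $r$ lies in an edge of the first kind, and hence belongs to $\mathcal K$. By the claim, $X=T+x$ for a blocker $T$ with target $x$. Then $S=Y\cap B$ has size $r-1$ and $X\subseteq D_{\tau(S)}$, contrary to (B1). So $H$ is $K_s^r$-free.

Extend $H$ to a maximal $K_s^r$-free $H'\subseteq G$. Then $H'$ is saturated, and no edge of $H'\setminus H$ is completed by $H$. We count the edges of $H'$ according to their intersection with $D$. At most $|D|^2n^{r-2}=o(N)$ of them have two or more vertices in $D$.

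**Step 3: edges with one vertex in $D$.** Fix an $(r-1)$-set $S\subseteq B$. The number of edges $S+x\in G$ with $x\in D_{\tau(S)}$ or with $x$ of level $2$ is at most $d+thM+8t^2M$.

Condition on $\tau(S)$, and let $x$ be any other vertex of $D$. By (B2), $x$ is a target of $M$ blockers $T\subseteq D_{\tau(S)}$. If all $r$-subsets of $S\cup T+x$ that meet $T$ belong to $G$, then they belong to $H$, and $H$ completes $S+x$.

For different $T$ these events involve disjoint sets of edges, none contained in $A\cup B$. They are therefore conditionally independent, and each has probability at least $\gamma$. Summing over $S$ and $x$, the expected number of these sets $S+x$ that are not completed is at most $N|D|(1-\gamma)^M\le N$.

**Step 4: edges inside $B$.** Fix an $r$-set $e\subseteq B$. For an $(r-1)$-set $S\subset e$ with at least $d$ neighbours, let $W(S)$ be the set of its $d$ smallest neighbours. Put
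$$I(S)=\{x\in W(S):\ S'+x\in G\text{ for every }(r-1)\text{-set }S'\subset e\}.$$
Say that $S$ *fails* if it has fewer than $d$ neighbours, or if $I(S)$ contains no $e$-good set.

Expose the sets $S+x$ with $x\in A$, and all $r$-sets with at least two vertices in $A$. This determines the neighbours of $S$ and the $e$-good sets. If $S$ has at least $d$ neighbours, then $I(S)$ equals any given $I\subseteq W(S)$ with conditional probability $\alpha^{-d}\lambda^{|I|}$. Together with (4), this gives
$$\Pr(S\text{ fails})\le\frac1n+\alpha^{-d}\Phi\le\frac2n.$$

Suppose that no $(r-1)$-subset of $e$ fails. Choose $S\subset e$ with $\tau(S)$ smallest, and an $e$-good set $T\subseteq I(S)$. For every $x\in T$ and every $(r-1)$-set $S'\subset e$, we have $S'+x\in G$ and $x\le\tau(S)\le\tau(S')$. Hence $S'+x\in H$. The $r$-subsets of $e\cup T$ with at least two vertices in $T$ belong to $H$ because $T$ is $e$-good. So $H$ completes $e$.

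The expected number of $r$-sets in $B$ that are not completed is therefore at most $\binom nr\cdot2r/n\le2N$.

By Markov's inequality, whp the uncompleted sets counted in Steps 3 and 4 number at most $N\log\log n$. In that case $|H'|\le N(d+O(h\log\log n))$. ∎

### 4.2 Choosing the template

**Part 3: $t=1$.** Let $\mathcal T$ consist of all singletons of $A$, and take $h=1$ and $E_0=\varnothing$. Conditions (T1) and (T2) hold trivially. Every singleton is $e$-good, so $\Phi=1$. Proposition 6 gives $\xi\le O(\log\log n)$ whp.

**Part 2: $r\ge3$ and $t\ge2$.** Take $h=1$ and $E_0=\varnothing$. We use a pair-colouring construction of the kind used by Dudek and Mubayi [7].

Let $\chi$ colour the pairs of $A$ independently and uniformly with $t-1$ colours. Let $\mathcal T$ consist of the $t$-sets in which $\chi(xy)\ne\chi(xz)$ whenever $x<y<z$. In any $(t+1)$-set, two of the $t$ pairs containing the least vertex have the same colour. Their union is a triple contained in no member of $\mathcal T$. Since $r\ge3$, this proves (T1).

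Over the choice of both $\chi$ and $G$, a given $t$-subset of $A$ is $e$-good with probability at least
$$\eta=(t-1)^{-\binom t2}p^{\binom sr}>0.$$
These events are mutually independent for $t$-sets that pairwise share at most one vertex. By greedy selection, a set of size $j\ge t$ contains such a family of size at least
$$\binom jt\Big/\left(\binom t2\binom{j-2}{t-2}\right)\ge\frac{j^2}{t^4}.$$
Consequently,
$$\mathbb E_\chi\Phi\le\sum_{j<t}(a\lambda)^j+\sum_{j=t}^a(a\lambda)^je^{-\eta j^2/t^4}\le e^{O(\log^2a)}.$$
Fix a colouring for which $\Phi$ satisfies this bound. Since $a=\Theta(\log n)$, Proposition 6 gives $\xi\le O((\log\log n)^2)$ whp.

**Part 1: $r=2$ and $t\ge2$.** Take $J$ from Lemma 4. Let $\mathcal T$ be its family of $t$-cliques, let $A_1,\dots,A_h$ be the classes of a proper colouring with $h=O(\sqrt a)$, and let $E_0=E(J)$. Conditions (T1) and (T2) hold.

Given $E_0\subseteq G$, every member of $\mathcal T$ is $e$-good, so $\Phi=Z(J)$. Let $\mathcal E$ be the event that $\xi>C\sqrt{\log n}\log\log n$. For large $C$, Proposition 6 gives
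$$\Pr(\mathcal E\mid E_0\subseteq G)=o(1).$$

It remains to remove the conditioning. In the unconditioned graph $G=G(n,p)$, let $X$ count the injections $A\to[n]$ that map all edges of $J$ to edges of $G$. Then $\mathbb EX\le n^ap^{|E_0|}$.

The maximum degree $\Delta$ of $J$ is $o(\log n)$, so $np^\Delta=n^{1-o(1)}$. By Chernoff's inequality and a union bound, whp every set of $j\le\Delta$ vertices has at least $(1-n^{-1/4})np^j+a$ common neighbours when $j\ge1$. Embedding $J$ one vertex at a time then gives
$$X\ge(1-n^{-1/4})^an^ap^{|E_0|}\ge\tfrac12\mathbb EX.$$
Since $\mathcal E$ is invariant under relabelling the vertices,
$$\Pr(\mathcal E)\le\Pr\big(X<\tfrac12\mathbb EX\big)+\frac{2\,\mathbb E[X\mathbf 1_{\mathcal E}]}{\mathbb EX}=o(1)+2\Pr(\mathcal E\mid E_0\subseteq G)=o(1).$$
This completes the proof of Theorem 1. ∎

## 5. Weak saturation

Let $G$ be an $r$-graph on an $n$-set $V$. Let $k=\min\{s+r-2,\,2s-r-1\}$, and note that $k\ge s$. For $U\subseteq V$, define
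$$\Gamma(U)=\{w\in V\setminus U:\ S+w\in G\text{ for every }(r-1)\text{-set }S\subseteq U\}.$$
If $U\subseteq U'$, then $\Gamma(U')\subseteq\Gamma(U)$.

Let $G_U$ be the graph on $\Gamma(U)$ in which distinct $w,w'$ are adjacent if $S+w+w'\in G$ for every $(r-2)$-set $S\subseteq U$. Equivalently, $w'\in\Gamma(U+w)$.

We deduce Theorem 2 from the following deterministic statement.

**Theorem 7.** Suppose that $\Gamma(U)\ne\varnothing$ whenever $|U|\le k$, and that $G_U$ is connected whenever $|U|\le k-1$. Then
$$\operatorname{wsat}(G,K_s^r)=\binom nr-\binom{n-t}r.$$

The proof splits the clique complex of $G$ into the star of a vertex and a sequence of links. Such decompositions are familiar from the theory of shellings and from Barmak's work on conic complexes [2]. For triangles the argument reduces to the breadth-first-search tree of [3].

We assume the hypotheses of Theorem 7 until its proof is complete.

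### 5.1 A recursion for complexes

A *complex* is a nonempty family $X$ of subsets of $V$ that is closed under taking subsets. A *$j$-face* is a member of size $j$, and $v$ is a *vertex* of $X$ if $\{v\}\in X$. Put
$$f_X(x)=\sum_{\sigma\in X}x^{|\sigma|}.$$

For $j,\ell\ge0$, a *$(j,\ell)$-sequence* in $X$ is a list $(e_1,F_1),\dots,(e_m,F_m)$ such that:

- $e_i$ is a $j$-face, and $F_i$ is a $(j+\ell)$-face containing $e_i$;
- $e_{i'}\not\subseteq F_i$ whenever $i'>i$.

In particular, the $e_i$ are distinct. Call $X$ *$(j,\ell)$-rich* if it has such a sequence of length at least the coefficient
$$[x^j]\,\frac{f_X(x)}{(1+x)^\ell}.$$
Every complex is $(j,0)$-rich: list all its $j$-faces, with $F_i=e_i$.

Say that $X$ is *anchored at $U$* if $\sigma+w\in X$ whenever $\sigma\in X$ and $w\in\Gamma(U\cup\sigma)$.

For a vertex $v$ of $X$, let $R_1,\dots,R_m$ be the inclusion-minimal faces $R$ with $R\cup\{v\}\notin X$. They are nonempty and avoid $v$. Define the complexes
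$$X_v=\{\sigma:\ v\notin\sigma,\ \sigma+v\in X\},$$
$$X^{(i)}=\{\sigma\subseteq V\setminus R_i:\ \sigma\cup R_i\in X,\text{ and }\sigma\cup R_i\text{ contains no }R_{i'}\text{ with }i'>i\}.$$

**Lemma 8.**

(a) Let $\ell\ge1$. Suppose that $X_v$ is $(j,\ell-1)$-rich, and that $X^{(i)}$ is $(j-|R_i|,\ell)$-rich whenever $|R_i|\le j$. Then $X$ is $(j,\ell)$-rich.

(b) If $X$ is anchored at $U$, then $X_v$ is anchored at $U\cup\{v\}$ and $X^{(i)}$ is anchored at $U\cup R_i\cup\{v\}$.

*Proof.* (a) Each face $\sigma$ either satisfies $\sigma\cup\{v\}\in X$ or contains some $R_i$, but not both. Classifying faces of the second kind by the largest such $i$ gives
$$f_X=(1+x)f_{X_v}+\sum_i x^{|R_i|}f_{X^{(i)}}.\tag{5}$$

Take the sequences supplied by the hypotheses. First list the pairs $(e,F+v)$ coming from $X_v$. Then, in increasing order of $i$ with $|R_i|\le j$, list the pairs $(e\cup R_i,F\cup R_i)$ coming from $X^{(i)}$.

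A set $F+v$ from the first block contains no $R_i$. A set $F\cup R_i$ from block $i$ contains no $R_{i'}$ with $i'>i$. So the whole list is a $(j,\ell)$-sequence in $X$. Dividing (5) by $(1+x)^\ell$ shows that it is long enough.

(b) The assertion for $X_v$ is immediate. Let $\sigma\in X^{(i)}$ and $w\in\Gamma(U\cup R_i\cup\{v\}\cup\sigma)$. Then $\sigma\cup R_i+w\in X$.

Suppose this face contains $R_{i'}$ with $i'>i$. Then $w\in R_{i'}$. By minimality of $R_{i'}$, the set $\rho=(R_{i'}\setminus\{w\})+v$ is a face of $X$. Since $\rho\subseteq\sigma\cup R_i\cup\{v\}$, we have $w\in\Gamma(U\cup\rho)$. Hence $R_{i'}+v=\rho+w\in X$, a contradiction. Thus $\sigma+w\in X^{(i)}$. ∎

Put $\kappa(0)=-1$, and $\kappa(j)=2j-2$ for $j\ge1$.

**Lemma 9.** If $X$ is anchored at $U$ and $|U|+\ell+\kappa(j)\le k$, then $X$ is $(j,\ell)$-rich.

*Proof.* We use induction on $j+\ell$, and may assume $\ell\ge1$.

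*Case $j=0$.* We only need one $\ell$-face. Choose $w_i\in\Gamma(U\cup\{w_1,\dots,w_{i-1}\})$ for $i=1,\dots,\ell$. This is possible because $|U|+\ell-1\le k$.

*Case $j=1$.* Here $|U|+\ell\le k$. The required length is the number of vertices of $X$ minus $\ell$.

Let $Y$ be the complex of all $\sigma\subseteq V\setminus U$ such that every $r$-subset of $U\cup\sigma$ meeting $\sigma$ belongs to $G$. For $\sigma\in Y$ and $w\notin\sigma$, we have $\sigma+w\in Y$ exactly when $w\in\Gamma(U\cup\sigma)$. Hence $Y\subseteq X$, and every face of $Y$ of size at most $\ell+1$ lies in an $(\ell+1)$-face of $Y$.

Declare the vertices of one $\ell$-face of $Y$ *active*. For as long as possible, activate a vertex that lies in an $(\ell+1)$-face of $X$ whose other vertices are active. The activations form a $(1,\ell)$-sequence, so it suffices to show that all vertices of $X$ end up active. Call a face active if all its vertices end up active.

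We prove the following statement by downward induction on $|\sigma|\le\ell$.

> If $\sigma$ lies in an active $\ell$-face of $Y$, then every $\ell$-face of $Y$ containing $\sigma$ is active.

This is trivial for $|\sigma|=\ell$. For $|\sigma|<\ell$, *mark* $w\in\Gamma(U\cup\sigma)$ if $\sigma+w$ lies in an active $\ell$-face of $Y$. By assumption, some vertex is marked.

Let $w$ be marked, and let $w'$ be adjacent to $w$ in $G_{U\cup\sigma}$. Extend $\sigma+w+w'$ to an $(\ell+1)$-face $F$ of $Y$. By the inductive statement for $\sigma+w$, the face $F\setminus\{w'\}$ is active. Hence $w'$ is active, and $F\setminus\{w\}$ shows that $w'$ is marked.

Since $|U\cup\sigma|\le k-1$, the graph $G_{U\cup\sigma}$ is connected, so all its vertices are marked. Every $\ell$-face of $Y$ containing $\sigma$ therefore contains $\sigma+w$ for a marked $w$, and is active by induction. This proves the statement.

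Taking $\sigma=\varnothing$ shows that all $\ell$-faces of $Y$ are active. Now let $v$ be any vertex of $X$. Choose $w_i\in\Gamma(U\cup\{v,w_1,\dots,w_{i-1}\})$ for $i=1,\dots,\ell$. Then $\{w_1,\dots,w_\ell\}\in Y$ and $\{v,w_1,\dots,w_\ell\}\in X$, so $v$ is active.

*Case $j\ge2$.* Choose $v\in\Gamma(U)$, which is a vertex of $X$. By Lemma 8(b) and induction, $X_v$ is $(j,\ell-1)$-rich.

For $1\le b\le j$ we have $b+1+\kappa(j-b)\le\kappa(j)$. So Lemma 8(b) and induction also show that $X^{(i)}$ is $(j-|R_i|,\ell)$-rich whenever $|R_i|\le j$. Now apply Lemma 8(a). ∎

### 5.2 Proof of Theorem 7

*Lower bound.* For any $r$-set $e$, choose $w_i\in\Gamma(e\cup\{w_1,\dots,w_{i-1}\})$ for $i=1,\dots,t$. This shows that $G$ completes $e$. So every weakly saturated subgraph of $G$ is weakly saturated in $K_n^r$, and (1) gives the lower bound.

*Upper bound.* Let $X$ be the complex of all sets whose $r$-subsets all belong to $G$. It is anchored at $\varnothing$. Choose a $t$-face $\{v_1,\dots,v_t\}$ greedily. For $0\le i\le t$, put
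$$U_i=\{v_1,\dots,v_i\},\qquad X_i=\{\sigma\subseteq V\setminus U_i:\ \sigma\cup U_i\in X\}.$$
Then $X_i$ is anchored at $U_i$. We show by downward induction on $i$ that $X_i$ is $(r,t-i)$-rich. The case $i=t$ is trivial.

For $i<t$, apply Lemma 8 to $X_i$ with $v=v_{i+1}$, noting that $(X_i)_v=X_{i+1}$. Let $R$ be one of the minimal faces in that lemma, of size $b\le r$. Since $R\cup U_{i+1}\notin X$, we have $b+i+1\ge r$. Hence $b\ge\max\{1,r-t\}$.

The complex associated with $R$ is anchored at a set of size at most $i+1+b$. By Lemma 9, it is $(r-b,t-i)$-rich provided that
$$t+1+b+\kappa(r-b)\le k.$$
If $b=r$, the left side equals $s\le k$. If $b<r$, it equals
$$t+2r-1-b\le t+2r-1-\max\{1,r-t\}=k.$$
So Lemma 8(a) completes the induction, and $X=X_0$ is $(r,t)$-rich.

Finally,
$$f_X(x)\equiv(1+x)^n-\left(\binom nr-|G|\right)x^r\pmod{x^{r+1}}.$$
Thus $X$ has an $(r,t)$-sequence $(e_1,F_1),\dots,(e_m,F_m)$ with
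$$m\ge\binom{n-t}r-\binom nr+|G|.$$
Start from $H=G\setminus\{e_1,\dots,e_m\}$ and add $e_1,\dots,e_m$ in order. Each $e_i$ creates a clique on the $s$-set $F_i$. Hence $H$ is weakly saturated, and $|H|\le\binom nr-\binom{n-t}r$. ∎

### 5.3 Proof of Theorem 2

We verify the hypotheses of Theorem 7 for $G=G^r(n,p)$. Fix $U$ with $|U|=u\le k$. The size $\nu$ of $\Gamma(U)$ has distribution $\operatorname{Bin}\big(n-u,p^{\binom u{r-1}}\big)$. For large $C$, Chernoff's inequality gives
$$\nu\ge\tfrac12np^{\binom u{r-1}}>0$$
with probability $1-o(n^{-k})$.

Now let $u\le k-1$, and condition on such a set $\Gamma(U)$. This set is determined by the $r$-sets with exactly one vertex outside $U$. Adjacency in $G_U$ is determined by those with exactly two vertices outside $U$. So $G_U$ is a binomial random graph with edge probability $\theta=p^{\binom u{r-2}}$, and
$$\nu\theta\ge\tfrac12np^{\binom{u+1}{r-1}}\ge\tfrac C2\log n.$$
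For large $C$, the probability that $G_U$ is disconnected is at most
$$\sum_{1\le i\le\nu/2}\nu^ie^{-\theta i\nu/2}\le\sum_{i\ge1}n^{i(1-C/4)}=o(n^{-k}).$$
A union bound over the $O(n^k)$ sets $U$ completes the proof. ∎

## 6. What remains open

Theorem 1 does not determine the leading constant of $\xi$ when $s\ge r+2$, nor the order of $\xi$ when $s=r+1$.

Theorem 2 does not locate the threshold for (2). However, suppose that $n^{-1}\ll p\ll n^{-t/(\binom sr-1)}$. By Markov's inequality, whp $G^r(n,p)$ has $o(n^rp)$ copies of $K_s^r$. Almost all of its $\Theta(n^rp)\gg n^{r-1}$ edges then lie in no clique, so (2) fails. For fixed $r$ and $s\to\infty$, the exponent in Theorem 2 is therefore optimal up to a factor $r+o(1)$.
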